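\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{The shift locus of endomorphisms of $\PP^k$ \\ and its monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic endomorphism of $\PP^k$ of degree $d$ lies in the shift locus if it is expanding on its small Julia set and conjugate there to the one-sided shift on $d^k$ symbols. A loop of such maps induces an automorphism of the shift. For $k=1$, Blanchard, Devaney and Keen showed that every automorphism arises in this way. We prove that the same is true in every dimension and every degree. We also sharpen the one-dimensional theorem: all automorphisms are already realized within a single complex line of polynomials.
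\end{abstract}

\maketitle

\section{Introduction}

A holomorphic endomorphism $f$ of $\PP^k$ of algebraic degree $d\geq 2$ has topological degree $N=d^k$. Its (small) Julia set $J(f)$ is the support of its measure of maximal entropy. We say that $f$ belongs to the {\bf shift locus} if $f$ is expanding on $J(f)$ and $f|J(f)$ is topologically conjugate to the one-sided shift $\sigma$ on $\Sigma_N=\{1,\ldots,N\}^{\mathbb N}$.

As $f$ travels around a loop in the shift locus, its Julia set returns to itself by a homeomorphism commuting with the dynamics. This gives a {\bf monodromy} homomorphism from the fundamental group to the group $\Aut(\Sigma_N)$ of homeomorphisms of $\Sigma_N$ which commute with $\sigma$. The monodromy problem asks which automorphisms occur. In this paper we solve it for endomorphisms of $\PP^k$.

For polynomials in one variable, Blanchard, Devaney and Keen proved in 1991 that the monodromy is surjective \cite{BDK}. In several variables, the problem has been pursued for H\'enon maps, where Hubbard conjectured a similar answer for the two-sided shift; see \cite{BS, Ar, IR}, and \cite{Cu} for a recent account. Our subject is the non-invertible counterpart of Hubbard's question, and we make no claim about H\'enon maps. For endomorphisms, Fakhruddin studied the monodromy of periodic points over the whole parameter space \cite{Fa}, where loops are free to cross the bifurcation locus. Astorg and Bianchi \cite{AB} and Tapiero \cite{Ta} used the twisting of Julia sets over the base to distinguish hyperbolic components of skew products. We know of no earlier determination of the monodromy of the shift locus for any $k\geq2$.

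\head{Main result.}
Let $\End_d(\PP^k)$ be the space of endomorphisms of degree $d$, and let $\Poly_d(\CC^k)$ be the subspace of those which extend polynomial maps of $\CC^k$. If $F\in\Poly_d(\CC^k)$ has $N$ distinct zeros, then $tF$ is in the shift locus for all large $t$. All these maps lie in one component $\cS_0$ of the shift locus of $\Poly_d(\CC^k)$, which we call the {\bf principal component} (see Lemma \ref{lem:principal}).

\begin{thm} \label{thm:main}
For all $k\geq 2$ and $d\geq 2$, the monodromy
$$\pi_1(\cS_0)\to \Aut(\Sigma_{d^k})$$
is surjective. In particular, so is the monodromy of the component $\widehat\cS_0$ of the shift locus of $\End_d(\PP^k)$ which contains $\cS_0$.
\end{thm}

Equivalently, given two maps in $\cS_0$, every conjugacy between their Julia sets is obtained by following the Julia set along some path in $\cS_0$.

The shift locus of the family $z^2+c$ is the complement of the Mandelbrot set, and it has the homotopy type of a circle. In dimension two, even quadratic maps behave very differently.

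\begin{cor} \label{cor:homology}
For all $k\geq 2$ and $d\geq2$, the vector spaces $H^1(\cS_0;\ZZ/2)$ and $H^1(\widehat\cS_0;\ZZ/2)$ are infinite dimensional. Hence neither fundamental group is finitely generated.
\end{cor}

\head{A line of polynomials with full monodromy.}
To realize $\Aut(\Sigma_N)$, the theorem of \cite{BDK} has at its disposal all polynomials of degree $N$, a space with $N-1$ moduli. For fixed $d$, the number $N=d^k$ grows exponentially with $k$, while the dimension of $\End_d(\PP^k)$ grows polynomially. We get around this shortage of parameters by showing that one parameter is enough.

\begin{thm} \label{thm:line}
Let $P$ be a polynomial of degree $N\geq 2$ with $N-1$ distinct critical values. For every sufficiently large $|\lam|$, the shift locus of the family
$$g_v(z)=\lam P(z)+v, \qquad v\in\CC,$$
has a component whose monodromy is onto $\Aut(\Sigma_N)$.
\end{thm}

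Here $\lam$ is fixed, and does not depend on the automorphism to be realized.

\head{Passing to higher dimension.}
The loops in Theorem \ref{thm:main} are found in the explicit family
\begin{equation} \label{eq:family}
f_{v,\eps}(x)=\left(\lam(x_k^d-Nx_1)+v,\ \frac{x_1^d-x_2}{\eps},\ \ldots,\ \frac{x_{k-1}^d-x_k}{\eps}\right).
\end{equation}
As $\eps\to 0$, the Julia set is pressed onto the curve $(z,z^d,\ldots,z^{d^{k-1}})$. On this curve the first coordinate of $f_{v,\eps}$ is the polynomial $\lam(z^N-Nz)+v$, whose degree is the full topological degree of $f_{v,\eps}$. We show that the monodromy of these polynomials is inherited by the maps $f_{v,\eps}$.

\head{Organization of sections.}
Section \ref{sec:background} collects what we need about expanding Julia sets and defines the monodromy.

In Section \ref{sec:markers}, we describe Ashley's generators of $\Aut(\Sigma_N)$.

In Section \ref{sec:line}, we realize these generators and prove Theorem \ref{thm:line}.

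In Section \ref{sec:higher}, we transfer the loops to $\CC^k$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:homology}.

The last section lists some questions.

\section{Background}
\label{sec:background}

Throughout, $\DD_r$ is the open disk of radius $r$ about $0$. We write $A=\{1,\ldots,N\}$ and $\Sigma=\Sigma_N$, and index sequences from $0$. The word formed by the first $j$ letters of $x$ is denoted $x|_j$.

\head{Julia sets.}
Let $f\in\End_d(\PP^k)$, with $k\geq 1$. The set $J(f)$ is compact and completely invariant. For every point $x$ outside a proper algebraic subset of $\PP^k$, the sets $f^{-n}(x)$ equidistribute to the measure of maximal entropy \cite{BD}. The map $f$ is {\bf expanding} on a compact invariant set if some iterate multiplies the length of every tangent vector over that set by at least $3$. When $k=1$, it is classical that a polynomial lies in the shift locus if all its critical points escape to infinity; see \cite{BDK}.

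\begin{lem} \label{lem:julia}
Suppose $f$ is expanding on a compact invariant set $\Lambda$, and $f|\Lambda$ is conjugate to the shift on $N=d^k$ symbols. Then $\Lambda=J(f)$.
\end{lem}

\begin{proof}
Each point of $\Lambda$ has $N$ preimages in $\Lambda$, so $f^{-1}(\Lambda)=\Lambda$. By expansion, there are $n$ and $\delta>0$ such that all $N^n$ inverse branches of $f^n$ are defined and $\frac12$-Lipschitz on every ball of radius $\delta$ centered on $\Lambda$. The iterated preimages of any point within $\delta$ of $\Lambda$ therefore converge to $\Lambda$, and equidistribution gives $J(f)\subset\Lambda$. The set of iterated preimages of any point of $\Sigma$ is dense, so $J(f)=\Lambda$.
\end{proof}

\head{Markings and monodromy.}
A {\bf marking} of a map $f$ in the shift locus is a conjugacy $m:\Sigma\to J(f)$. Expanding sets persist under perturbation, and move continuously by conjugacies; see \cite{Jo}. With Lemma \ref{lem:julia}, this shows that the shift locus is open, and that along any path $f_t$ in it a marking $m_0$ extends to a continuous family of markings $m_t$. The extension is unique because $\Aut(\Sigma)$ is countable.

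If the path is a loop, its monodromy is $m_0^{-1}\circ m_1\in\Aut(\Sigma)$. The monodromies of all loops at $f_0$ form a subgroup. This subgroup is unchanged if the base point is moved along a path and the marking is continued with it.

\head{The principal component.}

\begin{lem} \label{lem:principal}
If $F\in\Poly_d(\CC^k)$ has $N$ distinct zeros, then $L\circ F$ is in the shift locus for every $L\in GL_k(\CC)$ with $\|L^{-1}\|$ sufficiently small. These maps lie in a single component $\cS_0$, independent of $F$.
\end{lem}

\begin{proof}
The zeros are simple, so $F$ has $N$ inverse branches $\psi_i$ near $0$. Take an open ball containing the zeros. When $\|L^{-1}\|$ is small, the maps $\psi_i\circ L^{-1}$ are contractions of the closed ball into itself with disjoint images, and Lemma \ref{lem:julia} applies to their limit set. The bound on $\|L^{-1}\|$ is locally uniform in $F$. The set of such $L$ is connected, and so is the set of such $F$, being Zariski open in a vector space.
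\end{proof}

\section{Generators of the automorphism group}
\label{sec:markers}

Boyle, Franks and Kitchens showed that $\Aut(\Sigma)$ is generated by automorphisms of finite order \cite{BFK}, and Ashley found the smaller generating set of minimal marker automorphisms \cite{As}. The results of this section are theirs. We include proofs in order to have the generators in the exact form required later. The induction for Theorem \ref{thm:generators} follows the method of Bleak, Cameron and Olukoya \cite{BCO}.

\head{Markers.}
Fix distinct letters $a,b$. For $C\subset A^n$, $n\geq 0$, let $[C]=\{x\in\Sigma: x|_n\in C\}$. Let $\varphi_C=\varphi_C^{ab}:\Sigma\to\Sigma$ be the map which applies the transposition $(a\,b)$ to $x_i$ whenever $\sigma^{i+1}x\in[C]$, and leaves the other letters of $x$ alone.

A {\bf $C$-flip} exchanges two words $uay$ and $uby$ of length $n$, where $y$ is a prefix (possibly empty) of some word in $C$. We call $C$ a {\bf marker} for $(a,b)$ if it is invariant under $C$-flips. A nonempty marker is {\bf minimal} if any two of its words are joined by a chain of $C$-flips.

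\begin{lem} \label{lem:marker}
If $C$ is a marker, then $\varphi_C$ is an involution in $\Aut(\Sigma)$ which preserves $[C]$. It is a product of maps $\varphi_{C'}$ with $C'$ minimal.
\end{lem}

\begin{proof}
Divide $C$ into classes $C_1,\ldots,C_l$ under chains of $C$-flips. For any $E\subset C$, the word $\varphi_E(x)|_n$ is obtained from $x|_n$ by $C$-flips, as one sees by making the changes from left to right. Thus $\varphi_E^{-1}[C_i]=[C_i]$ for each $i$. It follows that $\varphi_E\circ\varphi_{E'}=\varphi_{E\triangle E'}$ whenever $E$ and $E'$ are unions of classes. So $\varphi_C$ is an involution, and it equals $\varphi_{C_1}\circ\cdots\circ\varphi_{C_l}$. Each $C_i$ is a marker, since a $C_i$-flip is a $C$-flip. If $l=1$ then $C$ is minimal, and otherwise we use induction on the size of $C$.
\end{proof}

Given $w\in A^n$, define equivalence relations $\sim_j$ on $A^j$, for $0\leq j\leq n$, as follows. The relation $\sim_0$ is trivial. For letters $c,c'$, we put $cy\sim_{j+1}c'y'$ if
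\begin{equation} \label{eq:relation}
y\sim_j y', \ \text{ and either } c=c', \text{ or } \{c,c'\}=\{a,b\} \text{ and } y\sim_j w|_j.
\end{equation}

\begin{lem} \label{lem:class}
If $C\subset A^n$ is a minimal marker and $w\in C$, then $C$ is the class of $w$ under $\sim_n$.
\end{lem}

\begin{proof}
We first show by induction on $j$ that $uy\in C$ and $y\sim_j y'$ imply $uy'\in C$. Suppose $ucy\in C$ and $cy\sim_{j+1}c'y'$. If $c=c'$, the inductive hypothesis applies directly. Otherwise it allows us to replace $y$ by $w|_j$. A $C$-flip then changes $c$ to $c'$, and the hypothesis allows us to replace $w|_j$ by $y'$. The case $j=n$ shows that $C$ contains the class of $w$.

Next we show by induction on $j$ that $w'|_j\sim_j w|_j$ for all $w'\in C$. By minimality, it suffices to check that a $C$-flip does not change the $\sim_j$-class of the first $j$ letters. If it changes these letters at all, it exchanges $uay$ and $uby$, where $y$ is a prefix of a word in $C$ and has length $i<j$. Then $y\sim_i w|_i$ by induction, so $ay\sim_{i+1}by$ and $uay\sim_j uby$. The case $j=n$ completes the proof.
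\end{proof}

\head{Generation.}

\begin{thm}[\cite{BFK, As}] \label{thm:generators}
The group $\Aut(\Sigma)$ is generated by the maps $\varphi^{ab}_C$, where $a\neq b$ and $C$ is a minimal marker for $(a,b)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:marker} we may use all markers. Those with $n=0$ generate the permutations of the alphabet.

Let $\varphi\in\Aut(\Sigma)$. There are permutations $\pi_x$ of $A$, locally constant in $x$, such that $\varphi(cx)=\pi_x(c)\,\varphi(x)$. Choose a finite set $S$, a map $\tau:A\times S\to S$ and a continuous surjection $e:\Sigma\to S$ such that $e(cx)=\tau(c,e(x))$ and $\pi_x$ depends only on $e(x)$. For example, take $e(x)=x|_n$ with $n$ large. We write $\pi_s$ for $s\in S$ and extend $\tau$ to words, so that $e(ux)=\tau(u,e(x))$. We argue by induction on $|S|$. If $|S|=1$, then $\varphi$ is a permutation of the alphabet.

Suppose $|S|>1$. By continuity of $e$, the map $\tau(u,\cdot)$ is constant for all long words $u$. Taking a longest word for which it is not constant, we find $s\neq t$ in its image with
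$$\tau(c,s)=\tau(c,t)\quad\text{for all } c\in A.$$

The map $e'=e\circ\varphi^{-1}$ satisfies $e'(cy)=\tau'(c,e'(y))$, where $\tau'(c,p)=\tau(\pi_p^{-1}c,p)$. Write $p\approx_j p'$ if $\tau'(u,p)=\tau'(u,p')$ for all $u\in A^j$. These relations become coarser as $j$ grows, and eventually identify all of $S$. Let $j$ be the largest index with $s\not\approx_j t$, and write $\approx$ for $\approx_j$. Then each $\tau'(c,\cdot)$ respects $\approx$, and $\tau'(c,s)\approx\tau'(c,t)$ for all $c$. Setting $\theta=\pi_s\pi_t^{-1}$, we get
$$\tau'(\theta c,t)\approx\tau'(\theta c,s)=\tau(\pi_t^{-1}c,s)=\tau(\pi_t^{-1}c,t)=\tau'(c,t).$$
Hence $\theta$ is a product of transpositions $(a\,b)$ with $\tau'(a,t)\approx\tau'(b,t)$.

Write $\{y: e'(y)\approx t\}=[C]$. For each of these transpositions, we have $e'(uay)\approx e'(uby)$ for all $y\in[C]$ and all words $u$. So $C$ is a marker for $(a,b)$. Each $\varphi_C^{ab}$ preserves $[C]$, so their product $\psi$ applies $\theta$ to $y_i$ exactly when $\sigma^{i+1}y\in[C]$. The permutations attached to $\psi\circ\varphi$ are $\theta\pi_p$ for $p\approx t$, and $\pi_p$ otherwise. They agree at $s$ and $t$. We may therefore identify $s$ with $t$, and apply the inductive hypothesis to $\psi\circ\varphi$.
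\end{proof}

\section{A line of polynomials with full monodromy}
\label{sec:line}

In this section we prove Theorem \ref{thm:line}. As in \cite{BDK}, a marker automorphism is produced by carrying one critical value around a piece of the Julia set. To do so without leaving the given line, we use puzzle and parapuzzle pieces in the manner of Branner and Hubbard \cite{BH}, together with a count of winding numbers.

\head{Choice of constants.}
After a translation of the parameter $v$, we may assume that $0$ is a critical value of $P$. Then $P$ has one double root and $N-2$ simple roots, and $v$ is a critical value of $g_v$. Choose $\rho$ so that $\DD_\rho$ contains all critical values of $P$, and then $r$ so that $P^{-1}(\overline\DD_{2\rho})\subset\DD_r$.

Take disjoint disks in $\DD_r$: one disk $B_*$ about the double root, on which $P$ is the square of an injective holomorphic function, and disks $B_3,\ldots,B_N$ about the simple roots, on which $P$ is injective. Let $B$ be their union. We require $|\lam|$ to be so large that
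\begin{itemize}
\item[(i)] $|\lam P(z)|>2|z|+6r$ for all $z\notin B$; and
\item[(ii)] the closed disks of radius $3r$ about the points $-\lam u$, where $u$ is a critical value of $P$, are disjoint and contained in $\DD_{|\lam|\rho}$.
\end{itemize}
Write $\lam P=s^2$ on $B_*$.

Suppose $|v|<3r$. By (i), each point outside $B$ is mapped outside $\overline\DD_{3r}$ and escapes to infinity. This applies to all critical points but the one in $B_*$. Each point of $\overline\DD_{3r}$ has exactly one preimage in each $B_c$, $c\geq3$, and two, counted with multiplicity, in $B_*$.

Put $G_n(v)=g_v^n(v)$, a polynomial in $v$ of degree $N^n$. Choose $R\in(2r,3r)$ which is not the modulus of a critical value of any $G_n$, and set $\Delta=\DD_R$.

Our base point is $v=R$. For this parameter, $g_v^{-1}(\Delta)$ has $N$ components, each relatively compact in $\Delta$ and mapped conformally onto it. Give the labels $1,2$ to the two components in $B_*$, and the label $c$ to the component in $B_c$. Itineraries then define a marking $m_0$. Let $\Gamma\subset\Aut(\Sigma)$ be the group of monodromies of loops in the shift locus of the family $g_v$, with this base point and marking.

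\begin{lem} \label{lem:perms}
The group $\Gamma$ contains all permutations of the alphabet.
\end{lem}

\begin{proof}
Let $Z$ be the set of $v$ with $|v|\leq|\lam|\rho$ and $|v+\lam u|\geq R$ for every critical value $u$ of $P$. By (ii), it contains $R$ and is a deformation retract of the complement of the points $-\lam u$. For $v\in Z$, the disk $\overline\DD_r$ contains no critical value of $g_v$, and $g_v^{-1}(\overline\DD_r)\subset P^{-1}(\overline\DD_{2\rho})\subset\DD_r$. So $g_v$ is in the shift locus, and the $N$ components of $g_v^{-1}(\DD_r)$ vary continuously.

A loop in $Z$ permutes these components as it permutes the solutions of $P(z)=-v/\lam$, and its monodromy is the corresponding permutation of the alphabet. The monodromy group of the branched cover $P$ is transitive and generated by transpositions, so it is the full symmetric group.
\end{proof}

\head{Puzzle pieces.}
For $|v|<3r$, a {\bf piece} of depth $n\geq 0$ is a component of $g_v^{-n}(\Delta)$. Pieces are simply connected, and any two are nested or disjoint. The pieces of each depth cover $J(g_v)$, and their boundaries avoid it. In the parameter plane, put
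$$W_n=\{v\in\Delta: G_n(v)\in\Delta\}.$$
If $v\in\overline\Delta\setminus W_n$ for some $n$, then $g_v$ is in the shift locus. Moreover,
\begin{equation} \label{eq:nested}
v\in\overline\Delta,\ \ G_n(v)\in\overline\Delta \quad\Longrightarrow\quad G_j(v)\in\DD_r \ \text{ for } 0\leq j<n.
\end{equation}
Thus $\overline W_{n+1}\subset W_n$, and each component of $W_n$ is a component of $G_n^{-1}(\Delta)$. By the choice of $R$ and the maximum principle, these components are smoothly bounded Jordan domains with disjoint closures.

The critical values of $g_v^j$ in $\overline\Delta$ are among $G_0(v),\ldots,G_{j-1}(v)$. Suppose none of them meets $\partial\Delta$ as $v$ ranges over some Jordan domain. Then $g_v^{-j}(\partial\Delta)$ moves holomorphically over this domain. By S\l odkowski's theorem \cite{Sl}, a holomorphic motion over a disk extends to a motion of $\CC$. So the pieces of depth $j$ are Jordan domains, carried along by a continuous family of homeomorphisms of the plane. We say simply that they {\bf move}.

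Let $W$ be a component of $W_n$. From \eqref{eq:nested} we obtain the following facts.
\begin{itemize}
\item[(a)] The pieces of depth at most $n+1$ move over $W$, and those of depth at most $n$ move over a neighborhood of $\overline W$.
\item[(b)] Let $X(v)=X_W(v)$ be the moving piece of depth $n$ which contains $v$ for $v\in W$. For $v\in\partial W$ we have $v\in\partial X(v)$. For all $v\in\overline W$, the point $v$ lies in each piece of depth less than $n$ which contains $X(v)$. It lies in no piece of depth at most $n$ which does not contain $X(v)$.
\item[(c)] For $v$ near $\overline W$, the map $g_v^n$ has no critical value in $\overline\Delta\setminus\DD_r$. So the {\bf core} $X(v)\cap g_v^{-n}(\DD_r)$ is a Jordan domain, and it also moves. It contains every piece of depth $n+1$ in $X(v)$. It does not contain $v$ when $|G_n(v)|>r$.
\end{itemize}

Choose a point $x(v)\in X(v)$ depending continuously on $v\in\partial W$. Let $\nu(W)$ be the winding number of $v-x(v)$ about $0$ along $\partial W$. It does not depend on the choice, since $X(v)$ is a moving disk which does not contain $v$.

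\begin{lem} \label{lem:winding}
We have $\nu(W)=1$ for every component $W$ of $W_n$. For each piece $X'\subset X_W$ of depth $n+1$, moving over $W$, there is a component $W'\subset W$ of $W_{n+1}$ with $X_{W'}=X'$.
\end{lem}

\begin{proof}
We first show that $\nu(W)\geq1$. Let $z_1,\ldots,z_l$ be the zeros of $g_v^n$ in $X(v)$, with multiplicity. The product $\prod(v-z_i)$ is holomorphic near $\overline W$ and does not vanish on $\partial W$. It vanishes somewhere in $W$, because $G_n(W)=\Delta$. Contracting $X(v)$ to $x(v)$ shows that its winding number along $\partial W$ is $l\,\nu(W)$. So $\nu(W)\geq 1$.

For $n=0$ we have $W=X=\Delta$ and $\nu(W)=1$. Now suppose $\nu(W)=1$ and let $X'$ be given. Choose $x'(v)\in X'(v)$ continuously over $W$. Take a Jordan curve $\gamma\subset W$ parallel to $\partial W$, so close that $|G_n|>r$ on the closed annulus between them. On this annulus $v$ avoids the core, and on $\gamma$ the point $x'(v)$ lies in the core. Hence $v-x'(v)$ has winding number $1$ along $\gamma$.

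The zeros of $v-x'(v)$ lie in those components $W'\subset W$ of $W_{n+1}$ for which $X_{W'}=X'$. Their closures are inside $\gamma$, by \eqref{eq:nested}. So the numbers $\nu(W')$ for these components add up to $1$. Since each is positive, there is exactly one such $W'$, and $\nu(W')=1$. Every component of $W_{n+1}$ arises from some $W$ and some $X'$, which completes the induction.
\end{proof}

\head{Adapted markings.}
From now on, $m$ denotes a marking of $g_v$ obtained by continuing $m_0$ along a path in $\overline\Delta$. The {\bf label} of $z\in J(g_v)$ is the first letter of $m^{-1}(z)$. By continuity, it is $c$ on $B_c$, and it is $1$ or $2$ on $B_*$.

Let $Y\subset\Delta$ be a simply connected domain with $v\notin Y$. Then $g_v^{-1}(Y)\cap B_*$ has two components, distinguished by the sign in
\begin{equation} \label{eq:sign}
s(z)=\pm\sqrt{g_v(z)-v},
\end{equation}
where we use a branch of $\sqrt{y-v}$ on $Y$. We say that $m$ is {\bf coherent} over $Y$ if the label is constant on the part of $J(g_v)$ in each component. The two constants differ, because distinct preimages of a point have distinct labels. We call $m$ {\bf adapted} if it is coherent over every piece which does not contain $v$.

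Coherence passes to simply connected subdomains. It also persists along any path in the shift locus, provided that $Y$ moves, never contains $v$, and has boundary disjoint from the Julia set. Indeed, the square root can be continued along the path and never vanishes, so the sign in \eqref{eq:sign} is constant for each moving point of the Julia set.

\begin{lem} \label{lem:descent}
Let $w\in\Sigma$ and $n\geq0$. There is a component $W$ of $W_n$, and a path in $\overline\Delta\setminus W_n$ from $R$ to a point $v\in\partial W$, such that the continued marking $m$ is adapted and $m(w)\in X_W(v)$.
\end{lem}

\begin{proof}
For $n=0$ take the constant path, since $m_0$ is coherent over $\Delta$.

Suppose the statement holds for $n$, with endpoint $v(0)\in\partial W$. Follow a short arc from $v(0)$ into the connected open set $W\setminus\overline W_{n+1}$. There $m(w)$ lies in a piece $X'\subset X_W$ of depth $n+1$. Let $W'$ be given by Lemma \ref{lem:winding}. Extend the arc to a path $v(t)$ which stays in $W\setminus\overline W_{n+1}$ for $0<t<1$ and ends at $v(1)\in\partial W'$. The point $m(w)$ stays in $X'=X_{W'}$.

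It remains to check coherence over each piece $Y$ for $v(1)$ which does not contain $v(1)$. No piece of depth $n+1$ contains $v(1)$, so we may assume that $Y$ has depth at most $n+1$. As $v(1)\in X_W$, there are two cases.

In the first case, $Y$ lies in a piece of depth at most $n$ which does not contain $X_W$. By (a) and (b), this piece moves along the whole path and never contains $v(t)$. Coherence over it persists from $t=0$.

In the second case, $Y\subset X_W$ has depth $n+1$. At $t=0$ the marking is coherent over $X_W$, and hence over its core. By (c), it remains coherent over the core for small $t>0$, and so over $Y$. For $0<t\leq1$ the piece $Y$ moves, and it does not contain $v(t)$ because $v(t)\notin W_{n+1}$. So coherence persists to $t=1$.
\end{proof}

\begin{lem} \label{lem:loop}
Let $w$, $W$, $v$ and $m$ be as in Lemma \ref{lem:descent}. Define $\sim_j$ by \eqref{eq:relation}, using the word $w|_n$ and the letters $(a,b)=(1,2)$. Let $C$ be the class of $w|_n$. Then the monodromy of the loop $\partial W$, in the marking $m$, is $\varphi_C^{12}$.
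\end{lem}

\begin{proof}
We claim that for $j\leq n$, the points $m(x)$ and $m(x')$ lie in the same piece of depth $j$ if and only if $x|_j\sim_j x'|_j$. This is clear for $j=0$. Let $Y$ be a piece of depth $j<n$. It has one preimage in each $B_c$, $c\geq 3$. In $B_*$ it has a connected preimage if $v\in Y$, and otherwise two preimages, which are distinguished by their labels. By (b), we have $v\in Y$ exactly when $m(w)\in Y$. This is the recursion \eqref{eq:relation}, and the claim follows. In particular,
$$m^{-1}(X_W(v))=[C].$$

Now let the parameter run once around $\partial W$, and follow a point $z=m(x)$. If $x_0\geq 3$, it stays in $B_{x_0}$ and returns with the same label. Otherwise it stays in $B_*$, and its image stays in a moving piece $Y$ of depth $n$. The marking $m$ is coherent over $Y$.

If $Y\neq X_W$, then $Y$ avoids the critical value over all of $\overline W$. The square root in \eqref{eq:sign} is then single valued, and $z$ returns with the same label. If $Y=X_W$, the square root changes sign, because $\nu(W)=1$, and $z$ returns with the other label.

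Thus the monodromy applies $(1\,2)$ to $x_0$ exactly when $\sigma x\in[C]$. Since it commutes with $\sigma$, it equals $\varphi_C^{12}$.
\end{proof}

\head{Proof of Theorem \ref{thm:line}.}
Let $C\subset A^n$ be a minimal marker for $(1,2)$, and choose $w\in[C]$. By Lemmas \ref{lem:class}, \ref{lem:descent} and \ref{lem:loop}, we have $\varphi_C^{12}\in\Gamma$. Conjugating by the permutations of Lemma \ref{lem:perms}, we obtain $\varphi_C^{ab}$ for every pair $(a,b)$ and every minimal marker for that pair. Theorem \ref{thm:generators} gives $\Gamma=\Aut(\Sigma)$.
\qed

\section{From polynomials of degree $d^k$ to endomorphisms of $\PP^k$}
\label{sec:higher}

In this section we prove Theorem \ref{thm:main}. Fix $k,d\geq2$, let $N=d^k$, and put
$$\Pi(z)=(z,z^d,\ldots,z^{d^{k-1}}).$$
Let $q$ be a polynomial on $\CC^k$ of degree $d$ in which $x_k^d$ has a nonzero coefficient. Then $g_q=q\circ\Pi$ has degree $N$. For $\eps\neq0$, define
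$$f_{q,\eps}(x)=\left(q(x),\ \frac{x_1^d-x_2}{\eps},\ \ldots,\ \frac{x_{k-1}^d-x_k}{\eps}\right).$$
The homogeneous part of degree $d$ vanishes only at the origin, so $f_{q,\eps}\in\Poly_d(\CC^k)$.

\begin{prop} \label{prop:transfer}
Let $Q$ be a compact set of such polynomials $q$, with each $g_q$ in the shift locus. There is an $\eps_0>0$ such that $f_{q,\eps}$ is in the shift locus for all $q\in Q$ and $0<|\eps|\leq\eps_0$. Moreover, there are conjugacies
$$h_{q,\eps}:J(g_q)\to J(f_{q,\eps})$$
with $h_{q,\eps}(z)$ continuous in $(q,\eps,z)$. If $Q$ is enlarged, these conjugacies are unchanged for all sufficiently small $\eps$.
\end{prop}

The map $f_{q,\eps}$ has no limit as $\eps\to0$, but the equations for its orbits do. We continue their solutions in a space of sequences, as is done at an anti-integrable limit \cite{AA, MM}.

\begin{proof}
Let $\ell^\infty$ be the space of bounded sequences $\mathbf x=(x^{(n)})_{n\geq0}$ in $\CC^k$, with the supremum norm over all coordinates. Define $E_{q,\eps}:\ell^\infty\to\ell^\infty$ by letting the $n$-th term of $E_{q,\eps}(\mathbf x)$ have coordinates
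$$q(x^{(n)})-x_1^{(n+1)}, \qquad (x_j^{(n)})^d-x_{j+1}^{(n)}-\eps\,x_{j+1}^{(n+1)} \quad (1\leq j<k).$$
For $\eps\neq0$, its zeros are the bounded orbits of $f=f_{q,\eps}$. Write $g=g_q$. For $z\in J(g)$, put $z_n=g^n(z)$ and $\mathbf x_z=(\Pi(z_n))_{n\geq 0}$. Then $E_{q,0}(\mathbf x_z)=0$.

\smallskip
{\em The derivative at $\eps=0$.} Let $T$ be the derivative of $E_{q,0}$ at $\mathbf x_z$, and consider the equation $T\xi=\eta$. Its last $k-1$ coordinates express $\xi^{(n)}$ as $\Pi'(z_n)\,\xi_1^{(n)}$ plus a bounded linear function of $\eta^{(n)}$. Its first coordinate then reads
$$g'(z_n)\,\xi_1^{(n)}-\xi_1^{(n+1)}=\zeta_n,$$
where $\zeta_n$ is another bounded linear function of $\eta^{(n)}$. Since $g$ is expanding on $J(g)$, the unique bounded solution is
$$\xi_1^{(n)}=\sum_{i\geq0}\frac{\zeta_{n+i}}{(g^{i+1})'(z_n)}.$$
The expansion is uniform over $Q$, so $\|T^{-1}\|\leq M$ for a constant $M\geq1$ independent of $q$ and $z$.

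\smallskip
{\em The conjugacy.} The second derivatives of $E_{q,\eps}(\mathbf x)$ in $(\mathbf x,\eps)$ are uniformly bounded on bounded sets. Choose $\delta>0$ small and then $\eps_0\leq 1$ small, both independent of $q$ and $z$. For $|\eps|\leq\eps_0$, the map
$$\mathbf x\mapsto\mathbf x-T^{-1}E_{q,\eps}(\mathbf x)$$
sends the closed $\delta$-ball about $\mathbf x_z$ into itself, and its derivative has norm at most $\frac12$ there. So $E_{q,\eps}$ has a unique zero $\mathbf x$ in this ball. It satisfies $\|\mathbf x-\mathbf x_z\|=O(\eps)$ and $\|DE_{q,\eps}(\mathbf x)^{-1}\|\leq2M$. Set $h(z)=h_{q,\eps}(z)=x^{(0)}$.

Uniqueness has three consequences. First, $x^{(n)}=h(z_n)$, so $f\circ h=h\circ g$ when $\eps\neq0$. Second, $h$ is continuous in $(q,\eps,z)$, because a termwise limit of such zeros is again such a zero. Third, for small $\eps$ it does not depend on $\delta$, and hence not on $Q$.

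If $\eps\neq 0$ and $h(z)=h(z')$, then $|g^n(z)-g^n(z')|\leq2\delta$ for all $n$. We may take $2\delta$ smaller than a common expansivity constant of the maps $g_q|J(g_q)$. Then $h$ is injective, and $f$ is conjugate to the shift on $\Lambda=h(J(g))$.

\smallskip
{\em Expansion.} Along an orbit $\mathbf x$ in $\Lambda$, define
$$(\mathcal L\xi)^{(n)}=Df(x^{(n)})\,\xi^{(n)}-\xi^{(n+1)}.$$
This operator is $DE_{q,\eps}(\mathbf x)$ with the last $k-1$ coordinates of each term divided by $\eps$. Hence $\|\xi\|\leq2M\|\mathcal L\xi\|$. Take a vector $u_0$ at $x^{(0)}$, and put $u_j=Df^j(x^{(0)})\,u_0$. Applying the inequality to the sequence $(u_0,\ldots,u_{n-1},0,0,\ldots)$ gives $|u_j|\leq2M|u_n|$ for $j\leq n$. Applying it to $(nu_0,(n-1)u_1,\ldots,u_{n-1},0,0,\ldots)$ gives
$$n|u_0|\leq2M\max_{1\leq j\leq n}|u_j|\leq4M^2|u_n|.$$
So $f$ is expanding on $\Lambda$. By Lemma \ref{lem:julia}, $\Lambda=J(f)$.
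\end{proof}

\head{Proof of Theorem \ref{thm:main}.}
The polynomial $P(z)=z^N-Nz$ has the $N-1$ distinct critical values $(1-N)\omega$, where $\omega^{N-1}=1$. Fix $\lam$ as in Theorem \ref{thm:line}, and let
$$q_v(x)=\lam(x_k^d-Nx_1)+v.$$
Then $g_{q_v}=\lam P+v$, and $f_{q_v,\eps}$ is the map \eqref{eq:family}. Let $v_*$ be the parameter corresponding to the base point of Section \ref{sec:line}, with its marking $m_0$. Write $q_*=q_{v_*}$ and $g_*=g_{q_*}$.

We first locate these maps in $\cS_0$. Recall that $g_*^{-1}(\overline\DD_r)\subset\DD_r$, and that $g_*$ has no critical value in $\overline\DD_r$. Both properties hold for $tg_*$ when $t\geq1$, so each $tg_*$ is in the shift locus. The map $F=f_{q_*,1}$ has $N$ distinct zeros, namely the points $\Pi(z)$ with $g_*(z)=0$, and
$$f_{tq_*,\eps}=\operatorname{diag}(t,\eps^{-1},\ldots,\eps^{-1})\circ F.$$
By Lemma \ref{lem:principal}, this map is in $\cS_0$ for some large $t=t_0$ and all small $\eps$. Apply Proposition \ref{prop:transfer} to $Q_0=\{tq_*:1\leq t\leq t_0\}$. We find that $f_{q_*,\eps}\in\cS_0$ for $0<\eps\leq\eps_0$, and that the markings $h_{q_*,\eps}\circ m_0$ form a continuous family. The monodromy subgroup of $\cS_0$ is the same for all these base points and markings.

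Now let $\varphi\in\Aut(\Sigma_N)$. By Theorem \ref{thm:line}, there is a loop $v(t)$ at $v_*$, with continued markings $m_t$ of $g_{q_{v(t)}}$, such that $m_0^{-1}\circ m_1=\varphi$. Apply Proposition \ref{prop:transfer} to $Q_0\cup\{q_{v(t)}:0\leq t\leq1\}$. For small $\eps>0$, the maps $f_{q_{v(t)},\eps}$ form a loop in $\cS_0$, and $h_{q_{v(t)},\eps}\circ m_t$ is a continuous family of markings along it. The monodromy of this loop is
$$(h_{q_*,\eps}\circ m_0)^{-1}\circ(h_{q_*,\eps}\circ m_1)=\varphi.$$
The same loop lies in $\widehat\cS_0$.
\qed

\head{Proof of Corollary \ref{cor:homology}.}
Let $\operatorname{sgn}_n:\Aut(\Sigma_N)\to\ZZ/2$ be the parity of the permutation induced on the cycles of exact period $n$. For $n\geq2$, let $C_n$ consist of the single word $33\cdots3$ of length $n-1$. It is a marker for $(1,2)$. The automorphism $\varphi^{12}_{C_n}$ fixes every point of period less than $n$. Among the cycles of period $n$, it exchanges those of the words $13\cdots3$ and $23\cdots3$, and fixes the rest. So the homomorphisms $\operatorname{sgn}_n$, $n\geq2$, are linearly independent. By Theorem \ref{thm:main}, they remain independent when pulled back to either fundamental group.
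\qed

\begin{rem} \label{rem:skew}
Skew products $(p(z),q(z,w))$ would not suffice for Theorem \ref{thm:main}. Along a path of skew products, the motion of the Julia set preserves the vertical fibers \cite[Theorem 4.2]{DH}. In particular, the $d^2$ fixed points in $J(f)$ remain grouped into $d$ fibers of $d$ points each. The group $\Aut(\Sigma_{d^2})$ preserves no such grouping.
\end{rem}

\section{Remaining Questions}

\begin{question}
Theorem \ref{thm:main} concerns the principal component. Is the shift locus of $\End_d(\PP^k)$ connected when $k\geq2$? If not, what is the monodromy of the other components?
\end{question}

\begin{question}
In Section \ref{sec:higher}, the size of $\eps$ depends on the automorphism, so our loops use two parameters. Is there a complex line in $\Poly_d(\CC^k)$ with full monodromy, as there is for $k=1$?
\end{question}

\begin{question}
Consider a product of two polynomials of degree $d$ in the shift locus. Is every automorphism of $\Sigma_d\times\Sigma_d$ which permutes the vertical fibers realized by a loop of skew products?
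\end{question}

\end{document}
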